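\documentclass[11pt]{amsproc}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,tikz}

\def\R{{\mathbb{R}}}
\def\eps{\varepsilon}
\def\wt{\widetilde}

\newtheorem{prop}{Proposition}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{defn}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\begin{document}
\title[Curvatures of s-isothermic minimal surfaces]
{Curvatures of s-isothermic minimal surfaces\\ via right triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bobenko, Pottmann and Wallner proved that the Christoffel dual of a Koebe
polyhedron has zero mean curvature, and that each of its faces has two real
principal curvatures of opposite sign. We obtain both statements from one
short computation: an offset face is a signed sum of right triangles, and
the terms of their areas which are linear in the offset distance cancel in
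pairs. Neither the theory of mixed areas nor Minkowski's inequality is
needed. The computation gives the principal curvatures in closed form and
includes faces which cover a branch point.
\end{abstract}

\maketitle

\section{Introduction}

Several of the best known surfaces of discrete differential geometry are
older than the curvatures they are named after. The circular minimal
surfaces of \cite{BP96} and the constant mean curvature surfaces of
\cite{HHP99} were defined by means of Christoffel duality. So were the
s-isothermic minimal surfaces of \cite{BHS06}, which are the duals of
polyhedra whose edges touch a sphere. We refer to \cite{BS08,LY25} for
accounts of this development.

Following work on circular nets \cite{Sch06} and on offset meshes in
architecture \cite{PLWBW07}, Bobenko, Pottmann and Wallner \cite{BPW10}
supplied a common notion of curvature. For a polyhedral surface $m$ with an
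edgewise parallel Gauss image $s$, they read off $H$ and $K$ on each face
from the Steiner formula
$$
A(m+\delta s)=(1-2H\delta+K\delta^2)\,A(m),
$$
and they show that the three classes above have the expected mean curvature.
Our subject is the theorem presented as the main result in
\cite[\S7.1]{BPW10}: an s-isothermic minimal surface has $H=0$, and every
face has principal curvatures $\kappa_1$ and $\kappa_2=-\kappa_1$.

The original proof cuts a face into kites, applies a criterion for the
vanishing of the mixed area of two quadrilaterals, and adds up the results
with a concatenation lemma. That the principal curvatures are real is a
separate step. It rests on Minkowski's inequality or, for quadrilaterals, on
the signature of the area form. Vanishing mixed area was afterwards studied
for general polygons in \cite{MW10} and for surfaces of Koebe type in
\cite{Lam17}. The quadrilateral criterion has a short proof \cite{BHL14} and
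remains the standard tool, see e.g.\ \cite[Theorem 3.9]{BHSm24}. The
equation $H=0$ alone can also be had from a classical perimeter formula
(Remark \ref{rem:perimeter}).

We replace all of these steps by the formula for the area of a right
triangle. Duality rescales the two legs of each half of a kite, and it does
so with opposite signs on the two halves. This gives the whole Steiner
polynomial at once, visibly as a difference of two squares. The kites come
from \cite{BHS06,BPW10}. Writing the area of a polygon as a signed sum of
right triangles is a classical device; see \cite{BG92} for the area form of
polygons with given edge directions, and \cite{BI08} for the analogous
decomposition of polyhedra. Our contribution is the pairwise cancellation,
and the explicit curvatures which result from it.

The proof consists of Proposition \ref{prop:area} and the three lines
following Theorem \ref{thm:main}, and it quotes no other result. For the
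circular classes a short argument is already known, which we recall in
Section \ref{sec:quads}.

\section{Parallel meshes and their curvatures}

We use the definitions of \cite{BPW10}. A closed polygon
$P=(p_0,\dots,p_{n-1})$ in an oriented Euclidean plane has the oriented area
\begin{equation}\label{eq:area}
A(P)=\frac12\sum\nolimits_j\det(p_{j-1}-z,\;p_j-z),
\end{equation}
where indices are taken modulo $n$ and the point $z$ is arbitrary. Linear
combinations of polygons and of meshes are formed vertex by vertex. Two
meshes with the same combinatorics are \emph{parallel} if corresponding edges
are parallel.

\begin{defn}\label{def:curv}
Let $m,s$ be parallel meshes whose corresponding faces $m(f),s(f)$ lie in
parallel planes. If $A(m(f))\ne0$, the mean curvature $H_f$ and the Gaussian
curvature $K_f$ of the pair $(m,s)$ are defined by
\begin{equation}\label{eq:steiner}
A\big(m(f)+\delta s(f)\big)=(1-2H_f\delta+K_f\delta^2)\,A(m(f)).
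\end{equation}
If $1-2H_f\delta+K_f\delta^2=(1-\kappa_{1,f}\delta)(1-\kappa_{2,f}\delta)$
with real numbers $\kappa_{1,f},\kappa_{2,f}$, these are the principal
curvatures of $f$.
\end{defn}

The definition makes sense because \eqref{eq:area} is quadratic in the
vertices. Translating a face or reversing the orientation of its plane does
not affect the curvatures.

\section{Circumscribed polygons and their duals}

\subsection{The dual polygon}

Let $P$ be a polygon with an even number of vertices which is circumscribed
about a circle with center $z$ and radius $\rho$. By this we mean that every
edge $p_{j-1}p_j$ touches the circle in an interior point $q_j$ of the edge,
and runs counterclockwise as seen from $z$. We allow $P$ to wind around $z$
more than once. The kite $z\,q_j\,p_j\,q_{j+1}$ has right angles at $q_j$
and $q_{j+1}$. With the notation
$$
a_j=q_j-z,\qquad b_j=p_j-q_j,\qquad c_j=q_{j+1}-p_j
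$$
of Figure \ref{fig:kite}, we have $\|a_j\|=\rho$ and
$\|b_j\|=\|c_j\|=:r_j>0$.

The Christoffel duality of \cite{BHS06} divides each side of a kite by its
squared length, with signs alternating around the kite. Thus the dual points
$z^*,q_j^*,p_j^*$ are given, up to translation, by
\begin{equation}\label{eq:dual}
a_j^*=\eps_j\frac{a_j}{\rho^2},\qquad
b_j^*=-\eps_j\frac{b_j}{r_j^2},\qquad
c_j^*=\eps_j\frac{c_j}{r_j^2},\qquad\text{where }\eps_j=(-1)^j.
\end{equation}
The dual kites close up. Indeed, $a_j^*+b_j^*+c_j^*=a_{j+1}^*$ says that
$(a_j+a_{j+1})/\rho^2=(b_j-c_j)/r_j^2$, and by the mirror symmetry of the
kite both sides equal $2(p_j-z)/\|p_j-z\|^2$. The \emph{dual polygon} is
$P^*=(p_0^*,\dots,p_{n-1}^*)$. It is parallel to $P$, because $c_{j-1}$ and
$b_j$ lie on the same edge.

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=1.9,font=\small]
\begin{scope}
\fill[black!12] (0,0)--(.96,-.72)--(1.5,0)--cycle;
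\draw (0,0)--(.96,-.72)--(1.5,0)--(.96,.72)--cycle;
\draw[dashed] (0,0)--(1.5,0);
\node[left] at (0,0) {$z$};
\node[below] at (.96,-.72) {$q_j$};
\node[right] at (1.5,0) {$p_j$};
\node[above] at (.96,.72) {$q_{j+1}$};
\node[below left] at (.5,-.33) {$a_j$};
\node[above left] at (.52,.33) {$a_{j+1}$};
\node[below right] at (1.2,-.33) {$b_j$};
\node[above right] at (1.2,.33) {$c_j$};
\end{scope}
\begin{scope}[xshift=2.4cm]
\fill[black!12] (0,0)--(1.16,-.87)--(1.5,-.417)--cycle;
\draw (0,0)--(1.16,-.87)--(1.5,-.417)--(.76,.57)--cycle;
\draw[dashed] (0,0)--(1.5,-.417);
\end{scope}
\begin{scope}[xshift=4.5cm]
\fill[black!12] (0,0)--(.76,-.57)--(1.5,.417)--cycle;
\draw (0,0)--(.76,-.57)--(1.5,.417)--(1.16,.87)--cycle;
\draw[dashed] (0,0)--(1.5,.417);
\end{scope}
\end{tikzpicture}
\caption{A kite of $P$ (left) and the corresponding quadrilaterals of
$P+yP^*$ and $P-yP^*$. Each consists of two right triangles. Changing the
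sign of $y$ exchanges the shapes of the two triangles.}
\label{fig:kite}
\end{figure}

\subsection{The area of a linear combination}

\begin{prop}\label{prop:area}
For all $x,y\in\R$,
\begin{equation}\label{eq:key}
A(xP+yP^*)=x^2\,\rho\sum\nolimits_j r_j\;-\;
\frac{y^2}{\rho}\sum\nolimits_j\frac1{r_j}.
\end{equation}
\end{prop}

\begin{proof}
Write $\wt v=xv+yv^*$ for each of the points and vectors above. The edge
$\wt p_{j-1}\wt p_j$ is the sum of the parallel vectors $\wt c_{j-1}$ and
$\wt b_j$, so its line contains $\wt q_j$. Splitting each triangle of
\eqref{eq:area} at this point gives
$$
A(xP+yP^*)=\frac12\sum\nolimits_j
\big(\det(\wt a_j,\wt b_j)+\det(\wt a_{j+1},\wt c_j)\big).
$$
Since the kite has right angles,
$\det(a_j,b_j)=\det(a_{j+1},c_j)=\rho r_j$. By \eqref{eq:dual} and
$\eps_{j+1}=-\eps_j$, the $j$-th kite therefore contributes
$$
\frac{\rho r_j}2\left[
\Big(x+\frac{\eps_jy}{\rho^2}\Big)\Big(x-\frac{\eps_jy}{r_j^2}\Big)+
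\Big(x-\frac{\eps_jy}{\rho^2}\Big)\Big(x+\frac{\eps_jy}{r_j^2}\Big)\right]
=x^2\rho r_j-\frac{y^2}{\rho r_j}.\qedhere
$$
\end{proof}

\begin{remark}\label{rem:perimeter}
The absence of an $xy$ term also follows from the classical expression of the
mixed area by support numbers and edge lengths \cite{Schn93}. All support
numbers of $P$ equal $\rho$, so this term is a multiple of the signed
perimeter $\sum\eps_j(r_{j-1}^{-1}+r_j^{-1})=0$ of $P^*$. We claim no novelty
for that observation (compare \cite{MW10,Lam17}). It does not give the sign
of $A(P^*)$, which decides whether principal curvatures exist.
\end{remark}

\section{Surfaces with constant mean curvature}

\subsection{Duals of Koebe polyhedra}

A \emph{Koebe polyhedron} $s$ has convex faces, and its edges touch the unit
sphere. The plane of a face cuts the sphere in the incircle of that face. To
dualize $s$, one passes if necessary to a branched covering on which every
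face has an even number of edges; a face over a branch point winds around its
incircle several times. In all cases $s(f)$ is a circumscribed polygon in the
above sense.

An \emph{s-isothermic minimal surface} \cite{BHS06} is a Christoffel dual $m$
of such an $s$. The only part of this definition we use is that, up to
translation,
$$
m(f)=\lambda\,s(f)^*\qquad\text{with }\lambda\ne0
$$
for every face $f$. The factor $\lambda$ accounts for the scale and the sign
of the dual, and it may even depend on $f$.

\begin{thm}\label{thm:main}
Let the s-isothermic minimal surface $m$ be Christoffel dual to the Koebe
polyhedron $s$. Then every face $m(f)$ has nonzero area, its mean curvature
$H_f$ with respect to $s$ is zero, and it has the principal curvatures
$$
\kappa_{1,f}=-\kappa_{2,f}
=\frac{\rho}{|\lambda|}\bigg(\frac{\sum_j r_j}{\sum_j 1/r_j}\bigg)^{1/2}.
$$
Here $\rho$ and $r_j$ are the inradius and the tangent lengths of $s(f)$.
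\end{thm}

\begin{proof}
Let $\kappa>0$ be the displayed number. Equation \eqref{eq:key} with
$P=s(f)$, $x=\delta$, $y=\lambda$ reads
$$
A\big(m(f)+\delta s(f)\big)
=(1-\kappa\delta)(1+\kappa\delta)\cdot
\Big(-\frac{\lambda^2}{\rho}\sum\nolimits_j\frac1{r_j}\Big).
$$
The last factor is nonzero, and setting $\delta=0$ shows that it is
$A(m(f))$. Comparison with Definition \ref{def:curv} gives all claims.
\end{proof}

\begin{example}
Let $f$ be a quadrilateral and $\lambda=1$. The angles $\arctan(r_j/\rho)$
add up to a multiple of $\pi$, so $\prod_j(\rho+ir_j)$ is real. The vanishing
of its imaginary part means $\rho^2\sum r_j=r_0r_1r_2r_3\sum 1/r_j$. Hence
$$
K_f=-r_0r_1r_2r_3 .
$$
Up to sign, the Gaussian curvature is the product of the radii of the four
touching spheres centered at the vertices of $s(f)$.
\end{example}

\subsection{Nonzero mean curvature}

Proposition \ref{prop:area} makes no reference to the sphere, so it applies
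to all surfaces whose faces are circumscribed polygons with an even number of
edges. For the s-isothermic cmc surfaces of \cite{BHSm24}, the value of $H_f$
in the next statement is Theorem 3.9 of that paper.

\begin{cor}
Let $m$ be such a surface, and let $m^*$ be a mesh with
$m^*(f)=\lambda\,m(f)^*$ up to translation for each face $f$. Put
$s=H_0(m^*-m)$. Then every face of $(m,s)$ has mean curvature $H_0$ and
principal curvatures $H_0(1\pm\mu)$, where
$\mu^2=\lambda^2\rho^{-2}\sum r_j^{-1}/\sum r_j$, and $\rho,r_j$ now belong
to $m(f)$.
\end{cor}

\begin{proof}
We have $m+\delta s=(1-\delta H_0)m+\delta H_0m^*$. By \eqref{eq:key}, the
area of a face of this mesh is
$\big((1-\delta H_0)^2-\mu^2\delta^2H_0^2\big)A(m(f))$.
\end{proof}

\subsection{Koenigs nets and circular nets}\label{sec:quads}

This section contains nothing new and is not used above. It records how the
other classes treated in \cite{BPW10} enter the theory. Let $A(P,P')$ be the
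symmetric bilinear form of $A$, the \emph{mixed area}. The following
criterion is from \cite[\S5]{BPW10}, with the argument indicated in
\cite{BHL14}.

\begin{prop}\label{prop:quads}
Let $P,P'$ be parallel quadrilaterals with diagonals $u=p_2-p_0$, $v=p_3-p_1$
and $u'=p_2'-p_0'$, $v'=p_3'-p_1'$. Then $2A(P,P')=\det(u,v')=\det(u',v)$. In
particular the mixed area is zero if and only if $u\parallel v'$ and
$u'\parallel v$.
\end{prop}

\begin{proof}
Polarizing $2A(P)=\det(u,v)$ gives $4A(P,P')=\det(u,v')+\det(u',v)$. Assume
$p_0=p_0'=0$, so that $\det(p_1,p_1')=\det(p_3,p_3')=0$. Then
$$
0=\det(p_2-p_1,p_2'-p_1')-\det(p_2-p_3,p_2'-p_3')
=\det(u,v')-\det(u',v).\qedhere
$$
\end{proof}

By \eqref{eq:steiner} we have $H=-A(m,s)/A(m)$ on each face, so $H\equiv H_0$
if and only if $A(m,s+H_0m)\equiv0$. For quadrilateral nets, Proposition
\ref{prop:quads} turns this into the statement that $s+H_0m$ is a dual of $m$
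in the sense of Koenigs nets. A circular net has a nondegenerate dual of this
kind precisely if it is discrete isothermic, and the dual is then its
Christoffel transform up to scale and translation \cite{BS09}. With $s$
inscribed in the unit sphere, one arrives at the surfaces of \cite{BP96} if
$H_0=0$, and at those of \cite{HHP99} if $H_0\ne0$.

\section{Concluding remarks}

The proof of Theorem \ref{thm:main} uses two geometric facts: a tangent of a
circle is orthogonal to the radius, and the two tangent segments from a point
have equal length. Both concern a single kite. This is why the number of
edges plays no role, and why faces over branch points, to which Minkowski's
inequality for convex polygons does not directly apply, need no special
treatment. For an arbitrary pair of parallel convex polygons, the existence
of principal curvatures is Minkowski's inequality itself. We have not
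reproved that general fact; for dual pairs it is not needed.

\begin{thebibliography}{99}

\bibitem{BG92}
C.~Bavard and \'E.~Ghys, \emph{Polygones du plan et poly\`edres
hyperboliques}, Geom. Dedicata \textbf{43} (1992), 207--224.

\bibitem{BHL14}
A.~I. Bobenko, U.~Hertrich-Jeromin, and I.~Lukyanenko, \emph{Discrete
constant mean curvature nets in space forms: Steiner's formula and
Christoffel duality}, Discrete Comput. Geom. \textbf{52} (2014), 612--629.

\bibitem{BHSm24}
A.~I. Bobenko, T.~Hoffmann, and N.~Smeenk, \emph{Constant mean curvature
surfaces from ring patterns: Geometry from combinatorics}, arXiv:2410.08915.

\bibitem{BHS06}
A.~I. Bobenko, T.~Hoffmann, and B.~Springborn, \emph{Minimal surfaces from
circle patterns: Geometry from combinatorics}, Ann. of Math. \textbf{164}
(2006), 231--264.

\bibitem{BI08}
A.~I. Bobenko and I.~Izmestiev, \emph{Alexandrov's theorem, weighted Delaunay
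triangulations, and mixed volumes}, Ann. Inst. Fourier \textbf{58} (2008),
447--505.

\bibitem{BP96}
A.~I. Bobenko and U.~Pinkall, \emph{Discrete isothermic surfaces}, J. Reine
Angew. Math. \textbf{475} (1996), 187--208.

\bibitem{BPW10}
A.~I. Bobenko, H.~Pottmann, and J.~Wallner, \emph{A curvature theory for
discrete surfaces based on mesh parallelity}, Math. Ann. \textbf{348} (2010),
1--24. Section numbers refer to arXiv:0901.4620.

\bibitem{BS08}
A.~I. Bobenko and Yu.~B. Suris, \emph{Discrete differential geometry.
Integrable structure}, Graduate Studies in Math., vol.~98, American Math.
Soc., 2008.

\bibitem{BS09}
A.~I. Bobenko and Yu.~B. Suris, \emph{Discrete Koenigs nets and discrete
isothermic surfaces}, Int. Math. Res. Not. (2009); arXiv:0709.3408.

\bibitem{HHP99}
U.~Hertrich-Jeromin, T.~Hoffmann, and U.~Pinkall, \emph{A discrete version of
the Darboux transform for isothermic surfaces}, Discrete integrable geometry
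and physics (A.~I. Bobenko and R.~Seiler, eds.), Clarendon Press, Oxford,
1999, pp.~59--81.

\bibitem{Lam17}
W.~Y. Lam, \emph{Minimal surfaces from infinitesimal deformations of circle
packings}, arXiv:1712.08564.

\bibitem{LY25}
W.~Y. Lam and M.~Yasumoto, \emph{Discrete minimal surfaces: old and new},
arXiv:2510.23757.

\bibitem{MW10}
C.~M\"uller and J.~Wallner, \emph{Oriented mixed area and discrete minimal
surfaces}, Discrete Comput. Geom. \textbf{43} (2010), 303--320.

\bibitem{PLWBW07}
H.~Pottmann, Y.~Liu, J.~Wallner, A.~I. Bobenko, and W.~Wang, \emph{Geometry
of multi-layer freeform structures for architecture}, ACM Trans. Graphics
\textbf{26} (2007), no.~3, \#65.

\bibitem{Sch06}
W.~K. Schief, \emph{On a maximum principle for minimal surfaces and their
integrable discrete counterparts}, J. Geom. Physics \textbf{56} (2006),
1484--1495.

\bibitem{Schn93}
R.~Schneider, \emph{Convex bodies: the Brunn--Minkowski theory}, Cambridge
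University Press, 1993.

\end{thebibliography}
\end{document}
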